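\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{lemA}[theoA]{Lemma}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\title[Moments of the VRJP martingale by stopping the Green function]{Moments of the VRJP martingale in weak disorder: a short proof by stopping the Green function}
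\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger, Legrand, Poudevigne-Auboiron and Sabot proved that, on the half-space of $\bbZ^d$, the martingale of the Vertex Reinforced Jump Process (VRJP) converges in $L^{1+\delta}$ for some $\delta>0$ whenever its limit is positive. Most of their work goes into estimating the overshoot of the martingale above a high level. We give a short proof which needs no such estimate. The martingale is also stopped when the Green function at the origin gets large, and a deterministic inequality between the two quantities then bounds the stopped martingale in $L^2$. We also shorten the proof of their second theorem, which gives moments of all orders on $\bbZ^d$ above the slab critical point.
\end{abstract}

\maketitle

\section{Introduction}

The Vertex Reinforced Jump Process \cite{DV} moves along the edges of a graph and is attracted to the sites where it has already spent time: it jumps to a neighbor $y$ at rate $W(1+L_y)$, where $L_y$ is the current local time at $y$ and $W>0$ is a parameter. It is a mixture of Markov jump processes after a time change \cite{ST15}, and its recurrence or transience can be read from a positive martingale \cite{SZ19}. This paper is about the moments of that martingale.

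\subsection{The random Schr\"odinger operator}

Throughout, $d\ge3$ and $V$ is $\bbZ^d$, the half-space $\bbH_d=\bbZ^{d-1}\times\bbZ_+$, or a slab $\bbZ^{d-1}\times\lb-m,m\rb$, with its nearest-neighbor edges $x\sim y$. By \cite{STZ17,SZ19} there is a positive random field $(\beta_x)_{x\in V}$ such that, for all finitely supported $\lambda\ge0$,
\[
\bbE\big[e^{-\frac12\langle\lambda,\beta\rangle}\big]
=\prod_{\{x,y\}\colon x\sim y}e^{-W(\sqrt{(1+\lambda_x)(1+\lambda_y)}-1)}\prod_{x\in V}(1+\lambda_x)^{-1/2}\,.
\]
(Our $\beta$ is the $2\beta$ of these papers.) The field is $1$-dependent, and its law is invariant under the translations of $V$. The operator $Hf(x)=\beta_xf(x)-W\sum_{y\sim x}f(y)$ is a.s.\ positive definite on every finite $U\subset V$. We write $G_U=(H_{U,U})^{-1}$, extended by $0$ outside $U\times U$, and $\cF_U=\sigma\{\beta_x,\,x\in U\}$.

\subsection{The martingale and the weak disorder phase}

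Give a nearest-neighbor path $\sigma=(\sigma_0,\dots,\sigma_{|\sigma|})$ the weight $\wt(\sigma)=\prod_{i=0}^{|\sigma|-1}W/\beta_{\sigma_i}$. We write $\sigma\colon x\xrightarrow{U}F$ if $\sigma$ starts at $x$, ends in $F$, and has all its vertices but the last in $U$. For $U$ finite and $x,y\in U$,
\begin{equation}\label{eq:paths}
G_U(x,y)=\frac1{\beta_y}\sum_{\sigma\colon x\xrightarrow{U}y}\wt(\sigma)\,,
\qquad\text{and we set}\qquad
\psi_U(x)=\sum_{\sigma\colon x\xrightarrow{U}V\setminus U}\wt(\sigma)\,,
\end{equation}
with $\psi_U=1$ outside $U$. Equivalently, $\psi_U=G_U\eta^U$ on $U$, where $\eta^U_x=W\,\#\{y\in V\setminus U\colon y\sim x\}$.

An \emph{exhaustion} is an increasing sequence $(V_n)$ of finite connected sets with union $V$. Along any exhaustion, $\psi_{V_n}(0)$ is a positive martingale, and its limit $\psi_\infty$ does not depend on the exhaustion. Either $\psi_\infty=0$ a.s.\ and the VRJP is recurrent, or $\psi_\infty>0$ a.s.\ and it is transient \cite{SZ19}. The second case is called \emph{weak disorder}. By Poudevigne's monotonicity \cite{P24}, it holds for every $W$ above
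\[
W_c(V)=\inf\{W\colon\psi_\infty>0\text{ a.s.}\}\,.
\]
These facts are recalled in Section~\ref{sec:prelim}. Uniform integrability of the martingale in weak disorder was obtained by Rapenne \cite{R}.

\section{Statement of the results}

Both theorems below are due to Berger, Legrand, Poudevigne-Auboiron and Sabot \cite[Theorems~2.1 and~2.3]{BLPS}. Our contribution is the proofs, which use no statement from \cite{BLPS}.

\subsection{Main results I: a moment of order larger than one on the half-space}

Take $V=\bbH_d$, let $\bbS_n=\bbZ^{d-1}\times\lb0,n-1\rb$, and set $M_0=1$ and\footnote{The weight of a path includes the factor $\beta_0^{-1}$ of its starting point, as the martingale property requires.}
\[
M_n=\sum_{\sigma\colon0\xrightarrow{\bbS_n}\bbH_d\setminus\bbS_n}\wt(\sigma)\,.
\]
This is again a martingale, and its limit $M_\infty$ equals $\psi_\infty$ (Lemma~\ref{lem:slab}). In particular the two martingales define the same critical point.

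\begin{theorem}\label{th:half}
Let $d\ge3$, $V=\bbH_d$, and let $W$ be such that $M_\infty>0$ a.s., for instance $W>W_c(\bbH_d)$. There is $\delta>0$ such that $M_n$ converges in $L^{1+\delta}$, and so does $\psi_{V_n}(0)$ for every exhaustion $(V_n)$. Moreover,
\[
W_c(\bbH_d)=\inf\Big\{W\colon\exists\,\delta>0,\ \sup_n\bbE\big[M_n^{1+\delta}\big]<\infty\Big\}\,,
\]
and the same is true with $\psi_{V_n}(0)$ in place of $M_n$.
\end{theorem}

\subsection{Main results II: all moments above the slab critical point}

Let $W_c^{\rm slab}=\inf_{m\geq1}W_c(\bbZ^{d-1}\times\lb-m,m\rb)$.

\begin{theorem}\label{th:all}
Let $d\ge4$, and suppose that weak disorder holds on $\bbZ^{d-1}\times\lb-m,m\rb$ for some $m$, which is the case if $W>W_c^{\rm slab}$. Then on $V=\bbZ^d$, for every exhaustion $(V_n)$, the martingale $\psi_{V_n}(0)$ converges in $L^p$ for all $p\ge1$.
\end{theorem}

\subsection{Comparison with earlier proofs}

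The strategy for Theorem~\ref{th:half} comes from Junk's work on directed polymers \cite{J22}, and is akin to the stopping-time proofs of reverse H\"older inequalities for martingale weights \cite{DM}. One stops the martingale at a time $\tau$ when it is large, and compares what happens afterwards with a fresh copy of the model. This gives an $L^p$ bound as soon as $\bbE[M_\tau^p;\tau<\infty]<1$. For the VRJP, the comparison with a fresh copy was found in \cite{BLPS}. We keep both of these ideas.

The difficulty is to bound $M_\tau$. In \cite{J22} the environment is bounded, and this is immediate. Unbounded environments require overshoot estimates \cite{FJ,JL}. In \cite{BLPS}, $\tau$ is the first time the martingale exceeds $t$, and it is shown that $\bbE[M_\tau^2\mid\tau<\infty]\le Ct^2$ uniformly in $t$. The argument introduces an auxiliary martingale which reveals one layer site by site, a second stopping time, a Paley--Zygmund bound and tail estimates for inverse Gaussian laws. The result is then combined with the integrability of $\sup_nM_n$, taken from \cite{J22}.

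None of this is needed here. Sabot and Zeng \cite{SZ19} showed that $\psi_U(0)^2-G_U(0,0)$ is a martingale in $U$. Our observation is that, when a layer is added, the increase of $G_U(0,0)$ is bounded \emph{linearly} in the new value of $\psi_U(0)$ (Lemma~\ref{lem:green}). So if we stop when either quantity exceeds $t$, the second moment of the stopped martingale is controlled by its first moment, which is~$1$. One fixed value of $t$ is enough.

For Theorem~\ref{th:all} we follow the idea of \cite{BLPS}, which is to stack independent slabs and walk up to the first good one. Conditioning on the potential off the vertical axis replaces their duplication of that axis and the accompanying decrease of $W$.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} states the three known results that we use and draws two consequences. Theorem~\ref{th:half} is proved in Section~\ref{sec:half} and Theorem~\ref{th:all} in Section~\ref{sec:all}, working with finite sets only. Appendix~\ref{app} identifies $M_n$ as a limit of finite-volume partition functions.

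\section{Preliminary material on the \texorpdfstring{$\beta$}{beta}-potential}\label{sec:prelim}

\subsection{Finite networks: restriction and conditioning}

A \emph{network} $\cN=(U,w,\eta)$ consists of a finite set $U$, a symmetric matrix $w\in\bbR_+^{U\times U}$ and a vector $\eta\in\bbR_+^U$. We view $\eta_x$ as the conductance of an edge from $x$ to an extra vertex $\star$, and we require the resulting graph on $U\cup\{\star\}$ to be connected. With $H=\beta-w$, the potential of $\cN$ has the law \cite{STZ17,LW}
\begin{equation}\label{eq:nu}
\nu^{w,\eta}(d\beta)=\frac{\ind_{\{H\text{ positive definite}\}}}{\sqrt{(2\pi)^{|U|}\det H}}\,
e^{-\frac12\langle1,H1\rangle-\frac12\langle\eta,H^{-1}\eta\rangle+\langle\eta,1\rangle}\,d\beta\,,
\end{equation}
and its partition function is $\psi^{\cN}=H^{-1}\eta$. The diagonal of $w$ only shifts $\beta$, so it has no effect on the law of $\psi^\cN$. For a finite $U\subset V$, the field $\beta_U$ is the potential of the network $(U,W\ind_{x\sim y},\eta^U)$, whose partition function is $\psi_U$ \cite{SZ19}.

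If $U$ is one point and $\eta=a$, then \eqref{eq:nu} shows that $\psi^\cN$ is an inverse Gaussian variable $Y_a$, with mean $1$ and variance $1/a$. For $p\geq1$ we write $\kappa_p(a)=\bbE[Y_a^p]\in[1,\infty)$.

\begin{lemA}[{\cite[Lemma~5]{SZ19}, \cite{LW}}]\label{lem:A}
Let $\cN=(U,w,\eta)$ be a network, $A\subset U$, $A^c=U\setminus A$ and $G_A=(H_{A,A})^{-1}$.
\begin{itemize}
\item[(i)] The law of $\beta_A$ is $\nu^{w_{A,A},\hat\eta}$, where $\hat\eta=\eta_A+w_{A,A^c}1$.
\item[(ii)] Given $\cF_A$, the law of $\beta_{A^c}$ is $\nu^{\check w,\check\eta}$, where
\[
\check w=w_{A^c,A^c}+w_{A^c,A}G_Aw_{A,A^c}\,,\qquad\check\eta=\eta_{A^c}+w_{A^c,A}G_A\eta_A\,.
\]
\end{itemize}
\end{lemA}

We call $(A^c,\check w,\check\eta)$ the \emph{conditioned network}. Since $G_A$ has non-negative entries, we have $\check w\ge w$ and $\check\eta\ge\eta$ on $A^c$. Schur's formula gives
\begin{equation}\label{eq:schur}
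(H^{-1})_{A^c,A^c}=(\beta_{A^c}-\check w)^{-1}\,,\qquad(\psi^\cN)_{A^c}=(\beta_{A^c}-\check w)^{-1}\check\eta\,.
\end{equation}
Thus, on $A^c$, $\psi^\cN$ is the partition function of the conditioned network.

\subsection{The two martingales}

\begin{theoA}[{\cite[Theorem~1 and Proposition~9]{SZ19}, see also \cite{DMR}}]\label{th:B}
Let $(V_n)$ be an exhaustion of $V$ and $x,y\in V$. Then $\psi_{V_n}(x)$ is square integrable, and
\[
\psi_{V_n}(x)\qquad\text{and}\qquad\psi_{V_n}(x)^2-G_{V_n}(x,x)
\]
are $(\cF_{V_n})$-martingales. The sequence $G_{V_n}(x,y)$ increases to an a.s.\ finite limit $G_\infty(x,y)$. Neither $G_\infty(x,y)$ nor $\lim_n\psi_{V_n}(x)$ depends on the exhaustion.
\end{theoA}

Both martingales have mean $1$. Indeed, we may start the exhaustion with $\{x\}$, for which $\psi=Y_a$ and $G=Y_a/a$ for some $a>0$. They therefore remain martingales if we put the empty set in front of the exhaustion.

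The function $\lim_n\psi_{V_n}\ge0$ is in the kernel of $H$, so it is either identically zero or everywhere positive. The event $\{\psi_\infty>0\}$ is thus invariant under horizontal translations. By $1$-dependence, its probability is $0$ or $1$.

\subsection{Convex monotonicity}

We call $(U',w',\eta')$ a \emph{subnetwork} of $(U,w,\eta)$ if it is a network with $U'\subset U$, and with $w'\le w$ and $\eta'\le\eta$ on $U'$.

\begin{theoA}[{\cite[Theorem~6]{P24}}]\label{th:C}
Let $\cN'$ be a subnetwork of $\cN$ with the same vertex set. For every vertex $x$ and every convex $f\ge0$,
\begin{equation}\label{eq:mono}
\bbE\big[f(\psi^\cN(x))\big]\le\bbE\big[f(\psi^{\cN'}(x))\big]\,.
\end{equation}
\end{theoA}

In \cite{P24} this is written in terms of the ratio $G(\star,x)/G(\star,\star)$, where $G$ is the Green function of the graph $U\cup\{\star\}$; that ratio is $\psi^\cN(x)$. Taking $f(u)=(1-u)_+$ shows that $\bbE[\psi_\infty\wedge1]$ is non-decreasing in $W$, so weak disorder holds for all $W>W_c(V)$.

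The next lemma contains two standard consequences. Part (ii) will only be used in Section~\ref{sec:all} and in the appendix.

\begin{lemma}\label{lem:sub}
\textup{(i)} Inequality \eqref{eq:mono} holds for every subnetwork $\cN'$ of $\cN$ which contains $x$.

\textup{(ii)} If $\cN$ contains a simple path $x_1,\dots,x_r,\star$ whose successive conductances are at least $a_1,\dots,a_r>0$, then $\bbE[\psi^\cN(x_1)^p]\le\prod_{i=1}^r\kappa_p(a_i)$ for all $p\ge1$.
\end{lemma}

\begin{proof}
(i) Add the missing vertices to $\cN'$ one at a time, attaching each by a single edge of $\cN$ to $\star$ or to a vertex already present. Conditioning on the potential of such a leaf gives back the previous network, up to a diagonal entry of $w$. So the law of $\psi^{\cN'}(x)$ never changes, and at the end Theorem~\ref{th:C} applies.

(ii) By (i) we may assume that $\cN$ is the path itself, with conductances $a_i$. Cutting at the first visit to $x_r$ gives $\psi^\cN(x_1)=Z\,\psi^\cN(x_r)$, where $Z$ is the partition function at $x_1$ of $A=\{x_1,\dots,x_{r-1}\}$, with $x_r$ playing the role of $\star$. By Lemma~\ref{lem:A}, $\beta_A$ is the potential of this shorter path, and given $\cF_A$ the variable $\psi^\cN(x_r)$ has the law of $Y_{a_r}$. The claim follows by induction on $r$.
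\end{proof}

\section{Proof of Theorem~\ref{th:half}}\label{sec:half}

Here $V=\bbH_d$. A \emph{box of height $n\geq1$} is a set $B=D\times\lb0,n-1\rb$, where $D\subset\bbZ^{d-1}$ is a finite rectangle containing the origin. We shall prove the following bound.

\begin{proposition}\label{prop:box}
If $\bbP(\psi_\infty>0)>0$, there are $p>1$ and $K<\infty$ such that $\bbE[\psi_B(0)^p]\le K$ for every box $B$.
\end{proposition}

Given a box $B$ of height $n$, we reveal it layer by layer. For $0\le k\le n$, let
\[
B_k=D\times\lb0,k-1\rb\,,\qquad\cF_k=\cF_{B_k}\,,\qquad X_k=\psi_{B_k}(0)\,,\qquad g_k=G_{B_k}(0,0)\,.
\]
Thus $X_0=1$ and $g_0=0$. By Theorem~\ref{th:B}, $X_k$ and $X_k^2-g_k$ are martingales. For $z\in\bbH_d\setminus B_k$, let $a_k(z)$ be the total weight of the paths $0\xrightarrow{B_k}z$; in particular $a_0=\ind_{\{0\}}$. These weights are $\cF_k$-measurable, and
\begin{equation}\label{eq:sum}
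\sum_za_k(z)=X_k\,.
\end{equation}

\subsection{Step 1. Two inequalities from the first exit decomposition}

The first inequality is deterministic, and it is the key to the proof.

\begin{lemma}\label{lem:green}
For $0\le k<n$, we have $g_{k+1}-g_k\le W^{-1}X_kX_{k+1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:paths}, $g_{k+1}-g_k$ is a sum over the loops at $0$ in $B_{k+1}$ which visit the top layer $D\times\{k\}$. Cutting them at their first visit to this layer, and using the symmetry of $G_{B_{k+1}}$, we get
\[
g_{k+1}-g_k=\sum_{z\in D\times\{k\}}a_k(z)\,G_{B_{k+1}}(0,z)\,.
\]
Each such $z$ has the neighbor $z+e_d$ outside $B_{k+1}$. Since $\psi_U=G_U\eta^U$, it follows that $X_{k+1}\ge W\,G_{B_{k+1}}(0,z)$. We conclude by \eqref{eq:sum}.
\end{proof}

The second is a finite-volume form of the renewal inequality of \cite[Section~4.1]{BLPS}.

\begin{lemma}\label{lem:renewal}
Let $p\geq1$ and $K\ge1$, and suppose that $\bbE[\psi_{B'}(0)^p]\le K$ for all boxes $B'$ of height less than $n$. Then $\bbE[X_n^p\mid\cF_k]\le KX_k^p$ for $1\le k\le n$.
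\end{lemma}

\begin{proof}
Cutting paths at their first exit from $B_k$ gives $X_n=\sum_za_k(z)\psi_B(z)$. By \eqref{eq:sum} and Jensen's inequality, it suffices to show that $\bbE[\psi_B(z)^p\mid\cF_k]\le K$ whenever $a_k(z)>0$.

If $z\notin B$, then $\psi_B(z)=1$. Otherwise $z\in D\times\{k\}$, and $B'=(B\setminus B_k)-z$ is a box of height $n-k$. Given $\cF_k$, the variable $\psi_B(z)$ is the partition function of the conditioned network on $B\setminus B_k$. Up to translation by $z$, the network of $B'$ is a subnetwork of the latter, with the same vertices. Theorem~\ref{th:C} gives $\bbE[\psi_B(z)^p\mid\cF_k]\le\bbE[\psi_{B'}(0)^p]\le K$.
\end{proof}

\subsection{Step 2. Stopping the martingale and the Green function}

Assume that $\bbP(\psi_\infty>0)>0$, and set $c=\frac12\bbE[\psi_\infty\wedge1]>0$. Since $G_\infty(0,0)$ is a.s.\ finite, we can fix $t>1$ such that
\[
t^{-1}+\bbP\big(G_\infty(0,0)>t\big)\le c\,.
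\]
Neither $c$ nor $t$ depends on $B$. Define
\[
\tau=\min\{k\le n\colon X_k>t\ \text{ or }\ g_k>t\}\,,\qquad T=\tau\wedge n\,,
\]
with $\min\emptyset=\infty$. Note that $T\ge1$, and that $\bbE[X_T]=1$ by optional stopping.

\begin{lemma}\label{lem:stop}
We have $\bbE[X_\tau^2;\tau\le n]\le1+t+t/W$ and $\bbE[X_\tau;\tau\le n]\le1-c$.
\end{lemma}

\begin{proof}
Both $X_{T-1}$ and $g_{T-1}$ are at most $t$, so Lemma~\ref{lem:green} gives $g_T\le t+tX_T/W$. By optional stopping for $X_k^2-g_k$,
\[
\bbE[X_T^2]=1+\bbE[g_T]\le1+t+t/W\,.
\]
This proves the first bound.

For the second, Doob's maximal inequality and $g_k\le G_\infty(0,0)$ give $\bbP(\tau\le n)\le c$. Along an exhaustion starting from $B$, the sequence $\psi_{V_j}(0)\wedge1$ is a bounded supermartingale, so $\bbE[X_n\wedge1]\ge2c$. Hence
\[
1-\bbE[X_\tau;\tau\le n]=\bbE[X_n;\tau=\infty]\ge\bbE[X_n\wedge1]-\bbP(\tau\le n)\ge c\,.\qedhere
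\]
\end{proof}

\subsection{Step 3. Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
Choose $\delta\in(0,1)$ so small that
\[
\rho:=(1-c)^{1-\delta}\,(1+t+t/W)^\delta<1\,,
\]
and set $p=1+\delta$ and $K=t^p/(1-\rho)$. Writing $X_\tau^p=X_\tau^{1-\delta}(X_\tau^2)^\delta$, we get $\bbE[X_\tau^p;\tau\le n]\le\rho$ from Lemma~\ref{lem:stop} and H\"older's inequality.

We now argue by induction on the height. Suppose that the bound holds for all boxes of height less than $n$, which is an empty assumption if $n=1$. Let $B$ have height $n$. Since $X_n\le t$ on $\{\tau=\infty\}$, Lemma~\ref{lem:renewal} yields
\[
\bbE[X_n^p]\le t^p+\sum_{k=1}^n\bbE\big[\ind_{\{\tau=k\}}\bbE[X_n^p\mid\cF_k]\big]
\le t^p+K\,\bbE[X_\tau^p;\tau\le n]\le t^p+\rho K=K\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:half}]
By Lemma~\ref{lem:slab}, $\psi_\infty=M_\infty>0$, so Proposition~\ref{prop:box} applies. Every $V_n$ is contained in a box, so $\bbE[\psi_{V_n}(0)^p]\le K$ by the martingale property and Jensen's inequality. By Lemma~\ref{lem:slab} and Fatou's lemma, $\bbE[M_n^p]\le K$ as well. Both martingales are bounded in $L^p$ with $p>1$, so they converge in $L^p$.

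Conversely, if one of them is bounded in some $L^{1+\delta}$, then $\bbE[\psi_\infty]=1$, and $\psi_\infty>0$ a.s.\ by the zero-one law. This gives the characterization of $W_c(\bbH_d)$.
\end{proof}

\section{Proof of Theorem~\ref{th:all}}\label{sec:all}

Fix $p>1$, and $m$ such that weak disorder holds on $S=\bbZ^{d-1}\times\lb-m,m\rb$. Set $\ell=2m+1$ and $q=\frac12\kappa_p(W)^{-\ell}$.

\subsection{One slab}

Take $V=S$. For $N\geq1$, let $\Sigma=\lb-N,N\rb^{d-1}\times\lb-m,m\rb$, and let $I=\{0\}^{d-1}\times\lb-m,m\rb$ be its axis. Condition the network of $\Sigma$ on $\beta_{\Sigma\setminus I}$, and let $\xi_N=\max_{x\in I}\check\eta_x$. By \eqref{eq:schur},
\[
\psi_\Sigma(0)=\sum_{x\in I}G_\Sigma(0,x)\,\check\eta_x\le\xi_N\sum_{x\in I}G_\infty(0,x)\,.
\]
As $N\to\infty$, the left side tends to $\psi_\infty>0$, while the last sum is finite and does not depend on $N$. Hence $\liminf_N\xi_N>0$ a.s., and we can fix $\eps\in(0,W]$ such that
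\begin{equation}\label{eq:good}
\bbP(\xi_N<\eps)\le q\qquad\text{for all large }N\,.
\end{equation}

\subsection{A stack of slabs}

Now take $V=\bbZ^d$ and $N$ large. Let $\Sigma_j=\Sigma+j\ell e_d$ and $U_N=\bigcup_{|j|\le N}\Sigma_j$. Consider the subnetwork $\cN$ of the network of $U_N$ which has vertex set $\Sigma_0\cup\dots\cup\Sigma_N$ and retains only the following edges, with conductance $W$:
\begin{itemize}
\item the edges inside each $\Sigma_j$, and the horizontal edges from $\Sigma_j$ to $\star$;
\item the edges of the vertical axis, including the one from its top vertex to $\star$.
\end{itemize}
By Lemma~\ref{lem:sub}(i), $\bbE[\psi_{U_N}(0)^p]\le\bbE[\psi^\cN(0)^p]$.

Let $A$ be the set of vertices of $\cN$ which are off the axis. No edge of $\cN$ joins two different sets $A\cap\Sigma_j$. By Lemma~\ref{lem:A}(i) and \eqref{eq:nu}, the fields $\beta_{A\cap\Sigma_j}$ are therefore independent copies of the field $\beta_{\Sigma\setminus I}$ of the previous subsection. They define independent copies $\xi^{(0)},\dots,\xi^{(N)}$ of $\xi_N$. Let $J$ be the first $j$ such that $\xi^{(j)}\ge\eps$, or $J=N$ if there is none. By \eqref{eq:good}, $\bbP(J\ge j)\le q^j$.

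Condition on $\cF_A$. In the conditioned network, consecutive vertices of the axis are joined by conductances at least $W$. Moreover, some axis vertex of $\Sigma_J$ is joined to $\star$ by a conductance at least $\eps$; when $J=N$, the top vertex will do. This vertex is at distance at most $\ell(J+1)$ from $0$, so Lemma~\ref{lem:sub}(ii) gives
\[
\bbE[\psi^\cN(0)^p\mid\cF_A]\le\kappa_p(\eps)\,\kappa_p(W)^{\ell(J+1)}\,.
\]
By the choice of $q$,
\[
\bbE[\psi_{U_N}(0)^p]\le\kappa_p(\eps)\sum_{j\ge0}q^j\kappa_p(W)^{\ell(j+1)}=2\,\kappa_p(\eps)\,\kappa_p(W)^\ell\,.
\]
Every $V_n$ is contained in $U_N$ for $N$ large. By Jensen's inequality, the martingale $\psi_{V_n}(0)$ is bounded in $L^p$, and so converges in $L^p$. As $p>1$ was arbitrary, Theorem~\ref{th:all} follows.\qed

\appendix
\section{From finite boxes to the martingale \texorpdfstring{$M_n$}{Mn}}\label{app}

The lemma below is proved in \cite{BLPS} through exit probabilities of the VRJP. We derive it from the symmetry of the Green function. Let $V=\bbH_d$ and $B_{n,L}=\lb-L,L\rb^{d-1}\times\lb0,n-1\rb$.

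\begin{lemma}\label{lem:slab}
For all $W>0$ and $n\ge1$, we have $\psi_{B_{n,L}}(0)\to M_n$ in $L^1$ as $L\to\infty$. The sequence $(M_n)$ is an $(\cF_{\bbS_n})$-martingale of mean $1$, and $M_\infty=\psi_\infty$ a.s.
\end{lemma}

\begin{proof}
Write $B=B_{n,L}$ and $\eta^B=\eta^{\rm top}+\eta^{\rm side}$, according to whether the edge leaving $B$ is vertical or horizontal. Then $\psi_B=h_L+r_L$ on $B$, where $h_L=G_B\eta^{\rm top}$ and $r_L=G_B\eta^{\rm side}$. By \eqref{eq:paths}, $h_L(x)$ increases with $L$ to $M_n(x)$, the analogue of $M_n$ for paths started at $x$.

For $x$ in the top layer $\{x_d=n-1\}$, the mean $\bbE[r_L(x)]=1-\bbE[h_L(x)]$ thus decreases to $\theta=1-\bbE[M_n(x)]\geq0$. By translation invariance, $\theta$ does not depend on $x$. Since $G_B$ is symmetric,
\[
\langle\eta^{\rm top},r_L\rangle=\langle h_L,\eta^{\rm side}\rangle\le\langle\psi_B,\eta^{\rm side}\rangle\,.
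\]
Taking expectations, we get $(2L+1)^{d-1}\theta\le2(d-1)\,n\,(2L+1)^{d-2}$ for all $L$. Hence $\theta=0$, and $r_L((n-1)e_d)\to0$ in $L^1$.

The equation $H_{B,B}\,r_L=\eta^{\rm side}$ gives $W\,r_L((j-1)e_d)\le\beta_{je_d}\,r_L(je_d)$ for $1\le j\le n-1$. Going down the axis, we find that $r_L(0)\to0$ in probability, so $\psi_B(0)\to M_n$ in probability. The convergence holds in $L^1$, because $\bbE[\psi_B(0)^2]\le\kappa_2(W)^n$ by Lemma~\ref{lem:sub}(ii). In particular $\bbE[M_n]=1$.

Theorem~\ref{th:B} now gives $\bbE[M_{n+1}\mid\cF_{B_{n,L}}]=\psi_{B_{n,L}}(0)$, and the martingale property follows by letting $L\to\infty$. Finally, choose $L_n\uparrow\infty$ such that $\bbE|M_n-\psi_{B_{n,L_n}}(0)|\le1/n$. The boxes $B_{n,L_n}$ form an exhaustion, so $M_\infty=\psi_\infty$ a.s.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLPS} Q.~Berger, A.~Legrand, R.~Poudevigne-Auboiron and C.~Sabot. A random polymer approach to the weak disorder phase of the vertex reinforced jump process. arXiv:2503.10209, 2025.

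\bibitem{DV} B.~Davis and S.~Volkov. Continuous time vertex-reinforced jump processes. \emph{Probab. Theory Related Fields} 123, 2002.

\bibitem{DMR} M.~Disertori, F.~Merkl and S.~Rolles. A supersymmetric approach to martingales related to the vertex-reinforced jump process. \emph{ALEA} 14, 2017. arXiv:1511.07157.

\bibitem{DM} C.~Dol\'eans-Dade and P.-A.~Meyer. In\'egalit\'es de normes avec poids. \emph{S\'eminaire de Probabilit\'es} 13, 313--331, 1979.

\bibitem{FJ} R.~Fukushima and S.~Junk. Moment characterization of the weak disorder phase for directed polymers in a class of unbounded environments. arXiv:2303.01918, 2023.

\bibitem{J22} S.~Junk. New characterization of the weak disorder phase of directed polymers in bounded random environments. \emph{Comm. Math. Phys.} 389, 2022. arXiv:2105.03107.

\bibitem{JL} S.~Junk and H.~Lacoin. The tail distribution of the partition function for directed polymer in the weak disorder phase. arXiv:2405.04335, 2024.

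\bibitem{LW} G.~Letac and J.~Weso\l owski. Multivariate reciprocal inverse Gaussian distributions from the Sabot--Tarr\`es--Zeng integral. \emph{J. Multivariate Anal.} 175, 2020.

\bibitem{P24} R.~Poudevigne-Auboiron. Monotonicity and phase transition for the VRJP and the ERRW. \emph{J. Eur. Math. Soc.} 26, 2024. arXiv:1911.02181.

\bibitem{R} V.~Rapenne. About the asymptotic behaviour of the martingale associated with the vertex reinforced jump process on trees and $\bbZ^d$. arXiv:2207.12683, 2022.

\bibitem{ST15} C.~Sabot and P.~Tarr\`es. Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model. \emph{J. Eur. Math. Soc.} 17, 2353--2378, 2015.

\bibitem{STZ17} C.~Sabot, P.~Tarr\`es and X.~Zeng. The vertex reinforced jump process and a random Schr\"odinger operator on finite graphs. \emph{Ann. Probab.} 45, 2017. arXiv:1507.04660.

\bibitem{SZ19} C.~Sabot and X.~Zeng. A random Schr\"odinger operator associated with the vertex reinforced jump process on infinite graphs. \emph{J. Amer. Math. Soc.} 32, 2019. arXiv:1507.07944.

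\end{thebibliography}

\end{document}
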